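\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A complete integrability criterion from singularity patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the singularity patterns of a birational mapping, together with the
orders of vanishing of the Jacobian along them, give the degrees of all iterates
through one explicit function. This holds in every dimension, with or without
confinement. For a three point mapping, the sign of this function at $1$ decides
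integrability. In the autonomous case so does a $9\times9$ matrix built from the
first eight steps of the patterns, and the size nine is optimal. We also justify the
express method in every dimension, and we show that the Jacobian orders cannot be
dispensed with in general: one and the same confined pattern belongs to an
integrable mapping and to mappings of arbitrarily large dynamical degree.
\end{abstract}

\section{Introduction}

The degrees $d_n$ of the iterates of a birational mapping grow at an exponential rate
$\lambda\geq1$, the dynamical degree, and the mapping is called integrable when
$\lambda=1$ \cite{BV}. Confinement of the singularities \cite{GRP} does not imply
integrability \cite{HV}. Halburd \cite{Hal} observed, however, that the patterns
found in the confinement test can be used to compute the $d_n$. The express method
\cite{RGWM} is a short version of his computation which aims only at $\lambda$.

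Mase, Willox, Ramani and Grammaticos \cite{MWRG} put the express method on a rigorous
footing for confining three point mappings $x_{n+1}=F(x_{n-1},x_n)$ with unbounded
degrees. From the open patterns they derive a polynomial that annihilates a
non-periodic divisor class. If it has no root greater than $1$ the mapping is
integrable, and if it does not vanish at $1$ the mapping is nonintegrable. They list
five limitations. The mapping must be of second order, of three point type, and
confining; the patterns may give no polynomial at all; and the polynomial may satisfy
neither of the two conditions.

Versions of the method have been applied to unconfined singularities \cite{RGWMS} and
to higher order mappings \cite{UWGR,WMRG}, and Mase \cite{Mase} has justified
Halburd's count for a class of lattice equations. Alonso, Suris and Wei \cite{ASW}
compute degrees from local indices attached to blow-ups. The closest work is that of
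Takenawa \cite{Tak}, who interprets Halburd's count in any dimension as a
decomposition of divisors and adds relations coming from degree drops. He obtains
closed linear systems for the degrees under finite-type assumptions.

Our aim is a criterion that always gives an answer. The only extra information it
needs is one integer for each step of a pattern, namely the order of vanishing of the
Jacobian. Consider for instance
\begin{equation}\label{mapk}
x_{n+1}+x_{n-1}=x_n^{-k},\qquad k\geq2\ \text{even},
\end{equation}
with its single pattern $(0\ \ \infty^k\ \ 0)$. The singular value $0$ occurs in
positions $0$ and $2$, which we record as $P(t)=1+t^2$. The Jacobian vanishes to order
$2k$ at steps $1$ and $2$, which we record as $w(t)=2k(t+t^2)$. Put
\[
\chi(t)=1+t-\frac{w(t)}{2P(t)}=\frac{(1+t)(1-kt+t^2)}{1+t^2}.
\]
Then $\sum d_nt^n=1/\big((1-t)\chi(t)\big)$ exactly, and the number $\chi(1)=2-k$
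separates the integrable case from the others.

We define such a \emph{characteristic function} $\chi$ for every birational map of
$\PP^N$ and every birational recurrence of order $N$. The degree formula holds for
all of them (Theorem \ref{formula}), and we deduce that the express method is valid
in every dimension (Theorem \ref{express}). For three point mappings our main result
is the following.

\begin{thm}\label{main}
Consider any autonomous birational three point mapping, confining or not. Write
$\chi(t)/(1-t)=1+\sum_{j\geq1}b_jt^j$ and put $b_0=2$. The following are equivalent:
\begin{itemize}
\item[(i)] the mapping is integrable;
\item[(ii)] $\lim_{t\uparrow1}\chi(t)\geq0$;
\item[(iii)] the matrix $T_9=(b_{|i-j|})_{0\leq i,j\leq8}$ is positive semidefinite.
\end{itemize}
If they fail, $1/\lambda$ is the only zero of $\chi$ in $(0,1)$. The matrix $T_9$
depends only on the first eight steps of the patterns, and also only on
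$d_1,\dots,d_8$. The numbers $b_1,\dots,b_7$, or equivalently $d_1,\dots,d_7$, do not
determine integrability.
\end{thm}

That integrability of a plane map can be decided in finite time already follows from
Xie's algorithm \cite{Xie} and the gap theorem of Blanc and Cantat \cite{BC}; see also
Remark \ref{sixty}. Theorem \ref{main} gives the optimal number of iterations for
three point mappings.

One might hope for a criterion that uses only the values and exponents in the
patterns, as in \cite{MWRG}. No such criterion can cover all confining mappings.

\begin{thm}\label{counter}
For every integer $k\geq4$ there is an autonomous three point mapping whose only
singularity is confined, with the open pattern $(1\ \ 1)$, and whose dynamical degree
satisfies $\lambda+\lambda^{-1}=k-2$. It is integrable for $k=4$ and nonintegrable for
$k\geq5$.
\end{thm}

Section \ref{sec:char} defines $\chi$ and computes it on two examples. Section
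\ref{sec:div} proves the degree formula, Section \ref{sec:express} treats the express
method, and Section \ref{sec:three} treats three point mappings. The examples that
show our results to be sharp are in Section \ref{sec:ex}. The Appendix contains the
combinatorial part of the proof of Theorem \ref{main}.

\section{The characteristic function}\label{sec:char}

We work over $\mathbb C$, with a birational map $f:X\dashrightarrow X$ of one of two
kinds.
\begin{itemize}
\item[(P)] $X=\PP^N$, the map $f$ is arbitrary, and $d_n=\deg f^n$. We put
$\kappa(t)=N+1$, and $\delta_C(t)=\deg C$ for a hypersurface $C$.
\item[(R)] $X=(\PP^1)^N$ with coordinates $(x_{1-N},\dots,x_0)$, the map $f$ is given
by a recurrence $x_{n+1}=F(x_{n+1-N},\dots,x_n)$, and $d_n$ is the degree of $x_n$ as
a function of $x_0$. We put $\kappa(t)=2(1+t+\dots+t^{N-1})$ and
$\delta_C(t)=\sum_l(\deg_{x_{-l}}C)\,t^l$.
\end{itemize}
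In both cases $d_0=1$, and we write $D(t)=\sum_{n\geq0}d_nt^n$.

An iterate $f^m$ is defined at the generic point of every prime divisor $E$. Either it
\emph{contracts} $E$ to a subvariety of codimension at least two, or it is a local
isomorphism at that point and maps $E$ onto a prime divisor $f^m(E)$. Divisors are
pulled back on the domain of definition of $f^m$, and the result is extended to $X$.
We write $R_m$ for the divisor of zeros of the Jacobian of $f^m$, computed in local
coordinates.

\begin{defi}
Let $C_1,\dots,C_q$ be distinct prime divisors which include all those contracted by
$f$. Let $\ell_j\leq\infty$ be the least $m\geq1$ such that $f^m$ does not contract
$C_j$. For $0\leq m<\ell_j$ put
\[
p_{ij,m}=\operatorname{ord}_{C_j}(f^m)^*C_i,\qquad
w_{j,m}=\operatorname{ord}_{C_j}R_m ,
\]
and put $p_{ij,m}=w_{j,m}=0$ for $m\geq\ell_j$. Form the matrix
$P(t)=(\sum_mp_{ij,m}t^m)$ and the column vectors $w(t)=(\sum_mw_{j,m}t^m)$ and
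$\delta(t)=(\delta_{C_j}(t))$. The \emph{characteristic function} is
\[
\chi(t)=\frac{\kappa(t)-w(t)^{T}P(t)^{-1}\delta(t)}{\kappa(0)} .
\]
The map is \emph{confining} if all the $\ell_j$ are finite.
\end{defi}

Since $P(0)=I$ and $w(0)=0$, $\chi$ is a formal power series with $\chi(0)=1$. Its
coefficients up to $t^m$ involve only the first $m$ steps of the patterns. For a
confining map it is a rational function.

\begin{thm}\label{formula}
For every birational map of type {\rm(P)} or {\rm(R)},
\[
D(t)=\frac1{(1-t)\,\chi(t)} .
\]
\end{thm}

For a three point mapping the contracted curves are lines $C_j=\{x_0=a_j\}$, and
\begin{equation}\label{chi3}
\chi(t)=1+t-\tfrac12\,w(t)^TP(t)^{-1}\one,\qquad\one=(1,\dots,1)^T .
\end{equation}
All the data come from the usual computation with $x_{-1}=u$ generic and
$x_0=a_j+\eps$. The pattern is the list of the limits of $x_0,\dots,x_{\ell_j-1}$, and
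$x_{\ell_j}$ is the first iterate whose limit depends on $u$. The number $p_{ij,m}$ is
the exponent with which $a_i$ occurs in position $m$. The number $w_{j,m}$ is the order
in $\eps$ of $\partial(x_{m-1},x_m)/\partial(u,\eps)$. Throughout, a variable that
tends to $\infty$ is replaced by its inverse.

Each pattern is cut off as soon as $u$ reappears. There is therefore no need to find
out whether it is open or cyclic, nor to search for cycles without singularities.

\begin{example}
The mapping \eqref{mapk} preserves $dx\wedge dy$. So $w_m$ is twice the sum of the
exponents of $\infty$ in positions $m-1$ and $m$, which gives the function $\chi$ of
the Introduction. For odd $k\geq3$ the pattern is the unconfined
$(0\ \infty^k\ 0\ \infty^k\cdots)$, see \cite[Appendix 2]{MWRG}. Then $P=1/(1-t^2)$ and
$w=2kt/(1-t)$, so that $\chi=(1+t)(1-kt)$ and $\lambda=k$.
\end{example}

\begin{example}\label{ex:q}
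The mapping $x_{n+1}x_{n-1}=(x_n+1)/x_n^2$ has the patterns
$(-1\ \ 0\ \ \infty^2\ \ 0\ \ {-1})$, $(0\ \ \infty^2\ \ 0)$ and
$(\infty\ \ 0\ \ \infty)$. It preserves $dx\wedge dy/(xy)$. So $w_m$ is the sum of the
exponents of $0$ and $\infty$ in positions $m-1$ and $m$, diminished by $1$ if the
pattern starts at $0$ or $\infty$. Hence
\[
P=\begin{pmatrix}1+t^4&0&0\\ t+t^3&1+t^2&t\\ 2t^2&2t&1+t^2\end{pmatrix},\qquad
w=t(1+t)\begin{pmatrix}(1+t)^2\\2\\1\end{pmatrix},\qquad
\chi=\frac{(1-t)(1-t^4)}{1+t^4}.
\]
The degrees are $1,2,3,4,7,10,\dots$, in agreement with \cite[Appendix 1]{MWRG}.
\end{example}

\section{Divisors and degrees}\label{sec:div}

Let $C_{j,n}$ be the prime divisor that $f^n$ maps onto $C_j$, or $0$ if there is none.
The first identity below is Halburd's count, in a divisorial form close to that of
\cite{Tak}. The second is the one that always closes the system.

\begin{lemma}\label{decomp}
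For every $n\geq0$,
\[
(f^n)^*C_i=\sum_j\sum_{m=0}^np_{ij,m}\,C_{j,n-m},\qquad
R_n=\sum_j\sum_{m=0}^nw_{j,m}\,C_{j,n-m}.
\]
\end{lemma}

\begin{proof}
Fix a prime divisor $E$, and let $s\leq n$ be the largest integer such that $f^s$ does
not contract $E$. If $E=C_{j,s'}$ with $s'<s$, then $\ell_j\leq s-s'\leq n-s'$, so the
corresponding terms on the right vanish. Thus only terms with $n-m=s$ can contribute
to the coefficient of $E$.

Since $f^s$ is a local isomorphism at the generic point of $E$, the coefficients of $E$
on the left are those of $f^s(E)$ in $(f^{n-s})^*C_i$ and in $R_{n-s}$. If
$f^s(E)=C_j$, then $n-s<\ell_j$ and these are $p_{ij,n-s}$ and $w_{j,n-s}$, as required.
If $f^s(E)$ is none of the $C_j$, it is not contracted by $f$. Then $s=n$ and all the
coefficients are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $\Lambda$ be a line in case (P), and a line on which only $x_0$ varies in case (R).
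Put $Z_j(t)=\sum_n(C_{j,n}\cdot\Lambda)\,t^n$. For every divisor $C$ we have
$\sum_n\big((f^n)^*C\cdot\Lambda\big)t^n=\delta_C(t)D(t)$. In case (R) this holds
because $(f^n)^*\{x_{-l}=0\}$ is the divisor of zeros of $x_{n-l}$, whose degree on
$\Lambda$ is $d_{n-l}$ for $n\geq l$ and $0$ for $n<l$.

An anticanonical divisor has $\delta_C=\kappa$, and the ramification formula says that
$R_n\sim K_X-(f^n)^*K_X$. Intersecting the identities of Lemma \ref{decomp} with
$\Lambda$ therefore gives
\begin{equation}\label{system}
\cM(t)\begin{pmatrix}Z\\ D\end{pmatrix}=\begin{pmatrix}0\\ \kappa(0)/(1-t)\end{pmatrix},
\qquad\text{where}\quad
\cM(t)=\begin{pmatrix}P&-\delta\\-w^T&\kappa\end{pmatrix}.
\end{equation}
It remains to substitute $Z=DP^{-1}\delta$ in the last row.
\end{proof}

\begin{remark}\label{stationary}
Call a nonautonomous three point mapping \emph{stationary} if its singular values
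$a_1(n),\dots,a_q(n)$ can be numbered so that $\ell_j$, $p_{ij,m}$ and $w_{j,m}$ do not
depend on the time at which a pattern starts. The proofs above apply to it without
change. Its degrees are therefore independent of the initial time, and we put
$\lambda=\limsup d_n^{1/n}$.
\end{remark}

Let $\|E\|$ denote the degree of a divisor with respect to an ample class. The
dynamical degree of $f$ is $\lambda=\lim\|(f^n)^*A\|^{1/n}$ for any ample divisor $A$.

\begin{lemma}\label{radius}
The radius of convergence of $D$ is $1/\lambda$. The series $Z$, $P$ and $w$ converge
for $|t|<1/\lambda$.
\end{lemma}

\begin{proof}
The effective divisors $(f^n)^*C_i$, $C_{i,n}\leq(f^n)^*C_i$ and $R_n$ have degree
$O((\lambda+\eta)^n)$ for every $\eta>0$. So all four series converge for
$|t|<1/\lambda$. In case (P) there is nothing more to prove.

In case (R), let $e_{l,n}$ be the degree of $x_n$ in $x_{-l}$, and put $e_{N,n}=0$.
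Regard $x_{n+1}$ as a function of $(x_{2-N},\dots,x_1)$ and substitute $x_1=F$. This
gives $e_{l,n+1}\leq e_{l+1,n}+e_{l,1}d_n$. Hence every $e_{l,n}$ is
$O(d_{n-1}+\dots+d_{n-N})$, and so $\limsup d_n^{1/n}\geq\lambda$.
\end{proof}

\section{The express method in any dimension}\label{sec:express}

Let $\mu\geq1$ be the growth rate of the multiplicities, that is, the least number
$\mu\geq 1$ such that $P$ and $w$ converge for $|t|<1/\mu$. By Lemma \ref{radius},
$\mu\leq\lambda$. For a confining map $\mu=1$ and $\cM(t)$ is a polynomial matrix.

We first show that the system \eqref{system} has no spurious dominant roots. No space
of initial conditions is needed for this.

\begin{thm}\label{det}
The function $\det\cM(t)$ has no zero in the disc $|t|<1/\lambda$, and $\det P(t)$ has no
zero in $[0,1/\lambda)$. If $\mu<\lambda$, then $\det\cM(1/\lambda)=0$. Thus $1/\lambda$
is the least zero of $\det\cM$ in $(0,1/\mu)$ if there is one, and $\lambda=\mu$
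otherwise.
\end{thm}

\begin{proof}
For a divisor $E$, consider the series with divisor coefficients
\[
G(E)=(1-tf^*)\sum_{n\geq0}(f^n)^*E\;t^n-E .
\]
Up to sign, its coefficients are the functoriality defects of \cite{Tak}. It is
additive in $E$ and vanishes on principal divisors. Let $H$ be a hyperplane in case
(P), and $H=\{x_0=0\}$ in case (R). In case (R) the sum for $E=\{x_{-l}=0\}$ is
\[
\sum_{n<l}\{x_{n-l}=0\}\,t^n+t^l\sum_{n\geq0}(f^n)^*H\,t^n ,
\]
which gives $G(E)=t^lG(H)$. In both cases, then, $G(C_i)=\delta_{C_i}(t)G(H)$. Lemma
\ref{decomp} now yields
\[
\sum_jP_{ij}(t)\,(1-tf^*)\sum_nC_{j,n}t^n=C_i+\delta_{C_i}(t)\,G(H).
\]
Taking the coefficients of $C_1,\dots,C_q$, we obtain an identity
\begin{equation}\label{bezout}
P(t)U(t)=I+\delta(t)y(t)^T .
\end{equation}
The matrix $U$ and the vector $y$ converge for $|t|<1/\lambda$. Indeed, the $n$th
coefficient of each entry is a difference of multiplicities in effective divisors of
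degree $O((\lambda+\eta)^n)$.

Suppose that $(v^T,v_0)\,\cM(t_0)=0$ with $|t_0|<1/\lambda$. Then \eqref{system} gives
$v_0=0$. Hence $v^TP(t_0)=0$ and $v^T\delta(t_0)=0$, and \eqref{bezout} gives $v=0$. So
$\det\cM(t_0)\neq0$.

By Cramer's rule, $\kappa(0)\det P=(1-t)D\det\cM$. Since $D>0$ on $[0,1/\lambda)$,
$\det P$ does not vanish there. If $\mu<\lambda$, the same identity shows that $D$ is
meromorphic at $1/\lambda$. By Pringsheim's theorem it has a pole at that point, and so
$\det\cM(1/\lambda)=0$.
\end{proof}

Call $C_j$ \emph{cyclic} if some $f^p$ with $p\geq1$ maps it onto itself. Recall that
the list $C_1,\dots,C_q$ may contain divisors that are not contracted, such as the lines
$\{x_0=c\}$ for other values $c$ occurring in the patterns. The express method keeps
the counting relations and discards the contribution of the cyclic divisors. It does
not use the Jacobian orders.

\begin{thm}\label{express}
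Let $J$ be a set of indices of cyclic divisors. Suppose that $\delta_{C_j}(0)\neq0$ for
at least one $j\in J$; in case {\rm(R)} this says that $C_j$ involves $x_0$. Consider
the linear system
\begin{equation}\label{expsys}
P(t)z=d\,\delta(t),\qquad z_j=0\quad(j\in J)
\end{equation}
in the unknowns $(z,d)\in\mathbb R^{q+1}$. It has only the zero solution for
$0<t<1/\lambda$. If $\mu<\lambda$, it has a nonzero solution for $t=1/\lambda$.

In particular, a confining map is integrable if and only if \eqref{expsys} has only the
zero solution for all $t\in(0,1)$. Otherwise $1/\lambda$ is the least $t\in(0,1)$ for
which it has a nonzero solution.
\end{thm}

\begin{proof}
For $0<t<1/\lambda$ the matrix $P(t)$ is invertible, so a solution satisfies
$z=d\,Z(t)/D(t)$. For the given $j\in J$ we have $Z_j(t)\geq\delta_{C_j}(0)>0$. Hence
$d=0$ and $z=0$.

If $\mu<\lambda$, then $D(t)\to\infty$ as $t\uparrow1/\lambda$. For $j\in J$ the sequence
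$C_{j,n}$ is periodic in $n$, so $Z_j(t)$ remains bounded. Divide $(Z(t),D(t))$ by its
norm. Any limit point as $t\uparrow1/\lambda$ is a nonzero solution of \eqref{expsys}.
\end{proof}

This removes the ambiguity left in \cite{MWRG}. Once all the relations \eqref{expsys} are
used, a real characteristic root $1/t>1$ proves nonintegrability, whatever the
multiplicity of the root $1$.

\section{Integrability of three point mappings}\label{sec:three}

In this section the mapping is an autonomous or stationary three point mapping. We put
$k=d_1$, and define $b_j$ as in Theorem \ref{main}.

\begin{thm}\label{sign}
The function $\chi$ is holomorphic in the unit disc, and $\chi(t)/(1+t)$ decreases on
$[0,1)$, strictly if $k\geq1$. Let $\chi(1)\geq-\infty$ be the limit of $\chi(t)$ as
$t\uparrow1$.
\begin{itemize}
\item[(a)] If $\chi(1)>0$, then $d_n\leq2/\chi(1)$ for all $n$.
\item[(b)] If $\chi(1)=0$, then $d_n$ is unbounded and $d_n\leq(n+1)^2$ for all $n$.
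\item[(c)] If $\chi(1)<0$, then $\lambda>1$ and $1/\lambda$ is the only zero of $\chi$ in
$(0,1)$.
\end{itemize}
Moreover, $\chi(1)\geq0$ if and only if the infinite matrix $(b_{|i-j|})$ is positive
semidefinite.
\end{thm}

The proof rests on a second expression for $\chi$, in terms of distances in a
hypercube. The permutation in the next lemma is a form of the orbit data used for plane
maps in \cite{BK06,BC,Bot}. It serves only in the proofs and never has to be computed.

\begin{lemma}\label{cube}
There are finite subsets $Y_0=\emptyset,Y_1,Y_2,\dots$ of a set $\Omega$ such that
$|Y_m\sd Y_n|=\Delta_{|m-n|}$ depends only on $|m-n|$, and
\begin{equation}\label{chicube}
\chi(t)=1+t-\tfrac12(1-t)\sum_{j\geq1}\Delta_jt^j,
\qquad\text{that is,}\qquad b_j=2-\tfrac12\Delta_j .
\end{equation}
One has $\Delta_1=2k$. In the autonomous case there are a permutation $\pi$ of $\Omega$
and a finite set $B$ such that $Y_n=B\sd\pi^{-1}B\sd\cdots\sd\pi^{1-n}B$.
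\end{lemma}

\begin{proof}
We use the Picard--Manin lattice, the direct limit of the Picard groups of all smooth
projective models of the field $\mathbb C(x_{-1},x_0)$; see \cite{Can,BC}. Let $h_n$ be
the class of a fibre of $x_n$, so that $d_n=h_{-1}\cdot h_n$.

The model $\PP^1\times\PP^1$ with coordinates $(x_{n-1},x_n)$ gives a basis of this
lattice. It consists of $h_{n-1}$, $h_n$ and the exceptional classes $e^n_p$ of all its
points $p$, infinitely near points included. We have $h_n^2=0$, $h_{n-1}\cdot h_n=1$ and
$(e^n_p)^2=-1$, and each $e^n_p$ is orthogonal to the other basis elements. Intersection
with the canonical class is a linear form $K$ with $K(h_n)=-2$ and $K(e^n_p)=-1$.

Both $(e^n_p)$ and $(e^{n+1}_p)$ induce bases of $h_n^\perp/\mathbb Zh_n$ that are
orthonormal for minus the intersection form. Such bases agree up to order and signs.
Taking $K$ into account, we can index all of them by one set $\Omega$ in such a way that
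\[
e^{n+1}_p=h_n-e^n_p\quad(p\in B_n),\qquad e^{n+1}_p=e^n_p\quad(p\notin B_n),
\]
for certain subsets $B_n$. These are finite, because $h_{n+1}\cdot e^n_p=1$ for
$p\in B_n$. Put $Y_n=B_0\sd\cdots\sd B_{n-1}$.

The numbers $m_n(p)=h_{-1}\cdot e^n_p$ vanish for $n=0$. Further,
$m_{n+1}(p)=d_n-m_n(p)$ for $p\in B_n$, and $m_{n+1}(p)=m_n(p)$ otherwise. Hence
\[
m_n=\sum_{i<n}d_i\big(1_{Y_i\sd Y_n}-1_{Y_{i+1}\sd Y_n}\big).
\]
Applying $K$ to $h_{-1}=d_nh_{n-1}+d_{n-1}h_n-\sum_pm_n(p)e^n_p$, where $d_{-1}=0$, we get
\[
2d_n+2d_{n-1}-2=\sum_{i<n}d_i\big(|Y_i\sd Y_n|-|Y_{i+1}\sd Y_n|\big).
\]
The same relation holds, with the same degrees, for every initial time. Since $d_0=1$,
induction on $j$ shows that $|Y_s\sd Y_{s+j}|$ does not depend on $s$. The case $n=1$
gives $\Delta_1=2k$. In terms of generating functions the relation reads
\[
2(1+t)D-\frac2{1-t}=(1-t)D\sum_j\Delta_jt^j ,
\]
which is \eqref{chicube} by Theorem \ref{formula}.

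In the autonomous case $f^*$ maps the $n$th basis onto the $(n+1)$st. Define $\pi$ by
$f^*e^0_{\pi p}=e^1_p$. Applying $f^*$ to the rule that relates $e^{n+1}_{\pi p}$ to
$e^n_{\pi p}$ shows, by induction, that $f^*e^n_{\pi p}=e^{n+1}_p$ and
$B_{n+1}=\pi^{-1}B_n$. Take $B=B_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
We use the Carath\'eodory--Herglotz theorem. For a real even sequence $(c_m)$, three
conditions are equivalent: the matrix $(c_{m-n})$ is positive semidefinite;
$c_m=\int\zeta^md\sigma$ for a positive measure $\sigma$ on the unit circle; the series
$c_0+2\sum_{m\geq1}c_mt^m$ is holomorphic with nonnegative real part in the unit disc.
When they hold, the sums
$s_j=\sum_{0\leq m,n<j}c_{m-n}=\int|1+\zeta+\dots+\zeta^{j-1}|^2d\sigma$ satisfy
\begin{equation}\label{herg}
\sum_js_jt^j=\frac t{(1-t)^2}\Big(c_0+2\sum_{m\geq1}c_mt^m\Big)
=\frac{1+t}{1-t}\int\frac{d\sigma(\zeta)}{t+t^{-1}-2\operatorname{Re}\zeta}
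\qquad(0<t<1).
\end{equation}

Identify $Y_n$ with its indicator function. The scalar products of the vectors
$Y_{n+1}-Y_n$ are determined by the distances $\Delta_j$. So they form a positive
semidefinite matrix $(c_{m-n})$, with $c_0=2k$ and $s_j=\Delta_j$. Since
$\Delta_j\leq2kj$, the function $\chi$ is holomorphic in the disc, and \eqref{herg} gives
\begin{equation}\label{rep}
\frac{\chi(t)}{1+t}=1-\frac12\int\frac{d\sigma(\zeta)}{t+t^{-1}-2\operatorname{Re}\zeta},
\qquad\chi(1)=2-\rho,\qquad\rho:=\int\frac{d\sigma(\zeta)}{|1-\zeta|^2}.
\end{equation}
The monotonicity follows. If $\rho>2$, then $\chi$ has exactly one zero in $(0,1)$. This
zero is the first singularity of $D$ on the positive axis, and Pringsheim's theorem gives
(c).

If $\rho\leq2$, then
\[
b_j=2-\frac12\int\frac{|1-\zeta^j|^2}{|1-\zeta|^2}\,d\sigma
=(2-\rho)+\int\zeta^j\,\frac{d\sigma}{|1-\zeta|^2},
\]
so $(b_{|i-j|})$ is positive semidefinite. Conversely, if this matrix is positive
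semidefinite, then $\chi(t)/(1-t)$ has nonnegative real part, and so $\chi(1)\geq0$.

In that case the reciprocal function $(1-t)^2D(t)$ also has nonnegative real part. Apply
\eqref{herg} to $2(1-t)^2D(t)$. We obtain a measure $\tau$ of mass $2$ with
\[
2d_n=\int|1+\zeta+\dots+\zeta^n|^2d\tau,\qquad
\int\frac{d\tau}{|1-\zeta|^2}=\lim_{t\uparrow1}(1-t)D(t)=\frac1{\chi(1)} .
\]
Both upper bounds on $d_n$ follow. If $\chi(1)=0$, then $(1-t)D(t)\to\infty$, so $d_n$ is
unbounded.
\end{proof}

\begin{remark}
The measure $\sigma$ has mass $2k$. By \eqref{rep}, every three point mapping with
$k\geq5$ is nonintegrable and satisfies $\lambda+\lambda^{-1}\geq k-2$. The mappings of
Theorem \ref{counter} attain this bound.
\end{remark}

We now pass from the infinite matrix to $T_9$. Write $T_8$ for its leading $8\times8$
block, and $r\leq\infty$ for the dimension of the affine span of the points $Y_n$. The
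next lemma is proved in the Appendix.

\begin{lemma}\label{comb}
Let $\pi$ be a permutation of $\Omega$, let $B$ be a finite subset of even cardinality,
and define $Y_n$, $\Delta_j$, $b_j$ and $\rho$ as above. If $T_9$ is positive
semidefinite, $T_8$ is positive definite and $r\geq9$, then $\rho\leq2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{sign} gives (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii) and the statement on
the zero of $\chi$. The dependence of $T_9$ on the data follows from \eqref{chi3} and
Theorem \ref{formula}. Optimality is shown in Example \ref{lyness}. It remains to prove
that (iii) implies (ii).

Consider the form $Q(v,v')=\sum v_mv'_nb_{|m-n|}$ on finitely supported real sequences
indexed by $n\geq0$. It is invariant under the shift. By \eqref{chicube},
\[
Q(v,v)=\Big\|\sum v_nY_n\Big\|^2\qquad\text{whenever }\sum v_n=0 .
\]
Call $v$ a \emph{relation} if $\sum v_n=0$ and $\sum v_nY_n=0$. By this formula, a shift of
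a relation is a relation. A relation lies in the radical of $Q$, because $|Y\sd Y_m|$ is an
affine function of the $0$--$1$ vector $Y$.

Suppose there is a nonzero relation supported in $\{0,\dots,9\}$. Modulo its shifts, every
sequence is congruent to one supported in $\{0,\dots,8\}$. Then (iii) shows that $Q$ is
positive semidefinite, and (ii) follows from Theorem \ref{sign}.

Suppose there is no such relation. Then $r\geq9$. Also $T_8$ is positive definite. For if
$v\neq0$ were a null vector of $T_8$, then $v$ and its shift would both lie in the kernel of
the semidefinite matrix $T_9$, and their difference would be a nonzero relation. Lemma
\ref{comb} now gives $\chi(1)=2-\rho\geq0$.
\end{proof}

\begin{remark}\label{sixty}
For an arbitrary birational map of $\PP^2$, known results give a cruder finite test: the map
is integrable if and only if $d_{60}-1\leq60^2(d_1-1)$. To see this, recall how $f^*$ acts on
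the completed Picard--Manin space \cite{Can,BC}, and let $H$ be the class of a line.

If $\lambda=1$, then $f^*$ fixes a nonzero class of nonnegative square. The intersection
form is negative semidefinite on its orthogonal complement. The triangle inequality for the
vectors $(f^{i+1})^*H-(f^i)^*H$ then gives $d_n-1\leq n^2(d_1-1)$.

If $\lambda=e^\theta>1$, then $f^*$ preserves a plane of signature $(1,1)$, on which its
eigenvalues are $\lambda^{\pm1}$. Projecting $H$ to it gives $|d_n-c\cosh n\theta|\leq c-1$
for some $c\geq1$. Hence $(d_n-1)/(d_1-1)\geq\sinh^2(n\theta/2)/\cosh^2(\theta/2)$. By the
gap theorem \cite{BC}, $\lambda$ is at least Lehmer's number $1.176\ldots$. So
$\theta>0.16$, and for $n=60$ the ratio exceeds $60^2$.
\end{remark}

\section{Examples and counterexamples}\label{sec:ex}

\begin{example}[Seven degrees are not enough]\label{lyness}
We take two members of the family studied in \cite{BK06}. The Lyness mapping
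$x_{n+1}x_{n-1}=x_n+2$ has the patterns
\[
(-2\ \ 0\ \ {-1}\ \ \infty\ \ \infty\ \ {-1}\ \ 0\ \ {-2})\qquad\text{and}\qquad
(\infty\ \ \infty).
\]
The rule of Example \ref{ex:q} gives the Jacobian orders $1,1,1,2,1,1,1$ for the first and
$1$ for the second. With $P=\left(\begin{smallmatrix}1+t^7&0\\t^3+t^4&1+t\end{smallmatrix}\right)$
we find
\[
\chi=1+t-\frac12\Big(\frac t{1+t}+\frac{t+t^2+\dots+t^7}{1+t^7}\Big),\qquad\chi(1)=0 .
\]

The mapping $x_{n+1}=(x_n+1)/(x_{n-1}+2)$ has the pattern $(\infty\ \ \infty)$ and the
unconfined pattern $(-1\ \ 0\ \ 1\ \ 1\ \ \tfrac23\ \cdots)$. All later entries of the latter
are positive, so the mapping is a local isomorphism at each of its points. All Jacobian
orders are equal to $1$, and
\[
\chi=1+t-\frac12\Big(\frac t{1+t}+\frac t{1-t}\Big),\qquad\chi(1)=-\infty .
\]
The two functions agree modulo $t^8$. So the mappings have the same $b_1,\dots,b_7$ and the
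same $d_1,\dots,d_7$, but only the first is integrable.
\end{example}

\begin{example}[Higher dimension]
Let $f$ be the inversion of the coordinates of $\PP^N$ followed by a linear map. It contracts
the $N+1$ coordinate hyperplanes to points. Suppose that each hyperplane reaches a coordinate
point at step $s$, and that its images at the earlier steps lie on no coordinate hyperplane.
Then $\ell_j=s+1$, $w_j=(N-1)(t+\dots+t^s)$ and $P\one=(1+Nt^s)\one$. Hence
\[
\chi=1-(N-1)\,\frac{t+\dots+t^s}{1+Nt^s}.
\]
The degrees of these maps were first computed by Bedford and Kim \cite{BK04}, using blow-ups.
\end{example}

We turn to Theorem \ref{counter}. The construction uses an invariant cuspidal curve, as in the
work of McMullen \cite{McM}. We write it with the ancillary variable that Ramani and
Grammaticos \cite{RG} use for equations of type $E_8^{(1)}$.

Let $k\geq1$ be an integer, let $\alpha\geq1$, and put
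\[
\phi(\xi)=\alpha\xi+\beta,\qquad\beta=-\frac{k\alpha}{1+\alpha}.
\]
With $x_n=\xi^2$, consider
\begin{equation}\label{cusp}
\frac{x_{n+1}-\phi(\xi)^2}{x_{n+1}-\phi(-\xi)^2}
=\Big(\frac{\xi-1}{\xi+1}\Big)^{2k}\;
\frac{x_{n-1}-\phi^{-1}(\xi)^2}{x_{n-1}-\phi^{-1}(-\xi)^2}.
\end{equation}
Both sides are inverted by $\xi\mapsto-\xi$. So \eqref{cusp} defines $x_{n+1}$ as a rational
function of $x_{n-1}$ and $x_n$, homographic in $x_{n-1}$.

\begin{lemma}\label{cusplemma}
The only singular value of \eqref{cusp} is $1$. Suppose that the iterates
$\eta_m=\phi^m(1)$ satisfy $\eta_\ell=-1$, and $\eta_m\neq0,\pm1$ for $0<m<\ell$. Then the
singularity is confined with pattern $(1\ \ \eta_1^2\ \cdots\ \eta_{\ell-1}^2\ \ 1)$, all
exponents being $1$, and
\[
\chi(t)=1+t-k\,\frac{t+\dots+t^\ell}{1+t^\ell}.
\]
\end{lemma}

\begin{proof}
For $\xi\neq0,\pm1,\infty$ the homography \eqref{cusp} is clearly invertible. At $\xi=0$ the
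terms of first order give the invertible relation
\[
-\frac{\alpha\beta}{x_{n+1}-\beta^2}=-k+\frac\beta{\alpha^2x_{n-1}-\beta^2}.
\]
At $\xi=\infty$ take logarithms of both sides. The terms in $\xi^{-1}$ are $4\beta/\alpha$ and
$-4k-4\beta$, which agree by the choice of $\beta$. The next terms, in $\xi^{-3}$, give
$x_{n+1}=-\alpha^5x_{n-1}+\text{const}$. So $0$ and $\infty$ are not singular.

Now let $x_{-1}=u$ and $x_0=\xi_0^2$ with $\xi_0=1+\eps$. Say that a quantity is \emph{of type
$g$} if it equals $\eps^{2k}(c\,g(u)+O(\eps))$ with a constant $c\neq0$, where
\[
g(u)=\frac{u-\phi^{-1}(1)^2}{u-\phi^{-1}(-1)^2}.
\]
The right-hand side of \eqref{cusp} for $n=0$ is of type $g$. Hence $x_1=\xi_1^2$, where
$\xi_1-\phi(\xi_0)$ is of type $g$.

If $\xi_m-\phi(\xi_{m-1})$ is of type $g$, then so is $x_{m-1}-\phi^{-1}(\xi_m)^2$. For $m<\ell$
the other factors in \eqref{cusp} have finite nonzero limits, so $\xi_{m+1}-\phi(\xi_m)$ is again
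of type $g$. For $m=\ell$ we have $\xi_\ell+1\sim\alpha^\ell\eps$. The right-hand side then tends
to a nonzero multiple of $g(u)$, and the limit of $x_{\ell+1}$ depends on $u$.

This proves the assertion on the pattern. It also shows that
$\partial(x_{m-1},x_m)/\partial(u,\eps)$ has order $2k$ for $1\leq m\leq\ell$. Thus $P=1+t^\ell$
and $w=2k(t+\dots+t^\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $k\geq4$ let $\alpha\geq1$ be a root of $(1+\alpha)^2=k\alpha$. Then $\phi(1)=-1$, and Lemma
\ref{cusplemma} applies with $\ell=1$. The pattern is $(1\ \ 1)$ and
\[
D(t)=\frac{1+t}{(1-t)\big(1-(k-2)t+t^2\big)} .
\]
So $\lambda=\alpha$, and $d_n=(n+1)^2$ when $k=4$. The series $Z=D/(1+t)$ has unbounded
coefficients. Hence the singular line is not cyclic, and the pattern is open.
\end{proof}

\begin{example}[Cyclicity has to be checked]
For $k\geq3$ let $\alpha>1$ be a root of $\alpha^2+1=k\alpha$. Lemma \ref{cusplemma} applies with
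$\ell=2$ and $\eta_1=(\alpha-1)/(\alpha+1)$. The pattern is $(1\ \ \eta_1^2\ \ 1)$ and
$\chi=(1+t)(1-kt+t^2)/(1+t^2)$, so $\lambda=\alpha>1$.

Equating the numbers of occurrences of the two values in the pattern would give
$\lambda^2-\lambda+1=0$, and would wrongly suggest integrability. By Theorem \ref{express}, the
line $\{x_0=\eta_1^2\}$ is not cyclic. Thus the line through a nonsingular value of a pattern need
not be cyclic. This property, which is attributed to Lemma 4.1 in the examples of \cite{MWRG},
requires a separate verification. The function $\chi$ does not depend on it.
\end{example}

\section{Conclusion}

The singularity patterns and their Jacobian orders determine the degrees of every birational map of
$\PP^N$ and of every birational recurrence. For three point mappings they give a strict criterion for
integrability, which in the autonomous case needs only eight steps. The patterns alone suffice for a
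confining map in the presence of a cyclic divisor as in Theorem \ref{express}. By Theorem
\ref{counter} they do not suffice in general, so the difficulty with short patterns met in
\cite{RGWM,MWRG} is a real obstruction.

Some restrictions remain. The sign criterion is proved for three point mappings only, and the
$9\times9$ test only for autonomous ones. For general plane maps the bound of Remark \ref{sixty} is
presumably far from optimal. For a non-confining map in dimension three or more, Theorem \ref{det}
requires the whole of the infinite patterns, and we do not know a finite test.

\section*{Appendix: proof of Lemma \ref{comb}}

We assume that $\rho>2$ and derive a contradiction. Put $\nu_j=\Delta_j/2$,
$\nu=(\nu_1,\nu_2,\dots)$ and $k=|B|/2$. Evaluating $T_8$ on the indicator of a nonempty set
$A\subset\{0,\dots,7\}$ gives
\begin{equation}\label{ineq}
\sum_{i<j,\ i,j\in A}\nu_{j-i}<|A|^2 .
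\end{equation}
We say that $A$ \emph{fails} if this is violated. In particular $\nu_j\leq3$ for $j\leq7$, and so
$k=\nu_1\leq3$.

\subsection*{Orbits and gaps}

Call the points of $B$ \emph{marks}, and consider only the orbits of $\pi$ that contain marks. The
\emph{gap} after a mark $p$ is the least $g\geq1$ such that $\pi^gp$ is a mark, or $\infty$ if there
is none. We write an orbit as the cyclic word of its gaps. Its \emph{length} $L$ is the sum of the
gaps. It is \emph{even} or \emph{odd} according to the number of its marks, and the number of odd
orbits is even. A cycle consisting entirely of marks may be replaced by copies of the orbit $(1)$
without changing the sets $Y_n$.

We have $\Delta_j=\sum_O\Delta^O_j$, where $\Delta^O_j$ counts the windows $p,\pi p,\dots,\pi^{j-1}p$
in the orbit $O$ that contain an odd number of marks. This number does not change if the word is
reversed. By \eqref{chicube} and \eqref{rep}, $\rho=\sum_O\rho(O)$, where $\rho(O)$ is half the mean
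value of $\Delta^O_j$ over $j$. We use the following facts.

\begin{itemize}
\item For an odd orbit, $\Delta^O_j\equiv j\pmod 2$. If $L<\infty$, then
$\Delta^O_j+\Delta^O_{L-j}=L$ for $j\leq L$, and $\Delta^O_j+\Delta^O_{L+j}=L$ for all $j$. Hence
$\rho(O)=L/4$. For the orbit $(L)$ we have $\Delta^O_j=j$ when $j\leq L$.
\item The marks cut an even orbit into arcs, which we colour alternately. If $S$ is a finite colour
class, then $\Delta_j^O=|S\sd\pi^jS|$. Hence $\rho(O)\leq|S|$ and $\rho(O)\leq L/4$.
\item An orbit contributes at most $L$ to the dimension $r$. An even one contributes at most $L-1$,
since $S\sd\pi^jS$ has equally many points of both colours. All odd orbits of one length $L$ together
contribute at most $L$, since on them $Y_{n+L}$ is the complement of $Y_n$.
\end{itemize}

A gap is \emph{long} if it is at least $2$. A \emph{cluster} is a maximal run of consecutive marks in
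an orbit other than $(1)$. There are as many clusters as long gaps. Let $\gamma_m$ be the number of
gaps equal to $m$, let $s_m$ be the number of clusters of size $m$, and let $\theta$ be the number of
marks that lie between a gap $1$ and a gap $2$.

The scalar product $c_m$ of $Y_1-Y_0$ and $Y_{m+1}-Y_m$ equals $\nu_{m+1}-2\nu_m+\nu_{m-1}$. It counts
the runs of consecutive gaps with sum $m$, a run of $i$ gaps having the sign $(-1)^i$. So
$c_1=-\gamma_1$, and $\nu_2=2k-\gamma_1$ is the number of long gaps. There are $2k-2\nu_2+s_1$ runs
$1,1$ and $2k-3\nu_2+2s_1+s_2$ runs $1,1,1$. Computing $c_2$ and $c_3$ from this, we obtain
\begin{equation}\label{nu34}
\nu_3=k+s_1-\gamma_2,\qquad\nu_4=2\nu_2-2\gamma_2-\gamma_3-s_2+\theta .
\end{equation}

\subsection*{Odd orbits}

\emph{Step 1. No odd orbit has length $8$. Two odd orbits of lengths $L\leq L'\leq7$ satisfy
$L+L'\leq8$. The total length of all the orbits is at least $10$.}

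An odd orbit of length $8$ gives $b_8\leq-2$. As $T_9$ is semidefinite, $b_8=-2$ and the indicator of
$\{0,8\}$ lies in its kernel. This gives $b_1+b_7=0$, that is, $\Delta_1+\Delta_7=8$. But this orbit
alone contributes $8$ to $\Delta_1+\Delta_7$, and another odd orbit contributes at least $2$.

If $L=L'$, then $\nu_L\geq L$, so $L\leq3$. If $L<L'$, then $\nu_L+\nu_{L'}+\nu_{L'-L}\geq L+L'$, and
\eqref{ineq} for $\{0,L,L'\}$ gives $L+L'\leq8$.

The total length is at least $r\geq9$. If it were $9$, all the orbits would be odd and of different
lengths. Since $1+2+3+4>9$, there would be exactly two of them, which we have just excluded.

\medskip
\emph{Step 2. An odd orbit of the form $(g)$ or $(1,g,g')$ has length at most $7$.}

Suppose that its length is at least $9$. Because there is a second odd orbit,
$\Delta_j\geq\Delta^O_j+1$ for odd $j$. For $O=(g)$ this gives $\nu_7\geq4$.

For $O=(1,g,g')$ we may assume $g\leq g'$, and we have $g+g'\geq8$. For $j\leq7$, the number
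$\Delta^O_j$ equals $j+2$ if $j\leq g$, equals $j$ if $g<j\leq g'$, and equals $j-2$ if $j>g'$. If
$g'\geq7$, then $\nu_7\geq4$. So $g'\leq6$ and $\nu_7\geq3$. If $g'=6$, then $\{0,1,6,7\}$ fails. If
$g\geq4$, then $\{0,3,7\}$ fails. The only remaining case is $(g,g')=(3,5)$, and there $\{0,2,5,7\}$
fails.

\medskip
Steps 1 and 2 show:
\begin{itemize}
\item[$(*)$] The configuration does not consist of just two orbits, each of the form $(g)$ or
$(1,g,g')$.
\end{itemize}

\subsection*{The remaining configurations}

Since $r\geq9$, there is at least one long gap. We go through the possible values of $k$ and $\nu_2$.

\medskip
\emph{Case $k=1$.} By $(*)$ there is a single orbit $(g,g')$, with $g\leq g'$ and $g+g'\geq10$. As
$\rho>2$, we have $g\geq3$. If $g\geq4$, then $\nu_4=4$. If $g=3$, then $\nu_3=\nu_6=3$ and $\{0,3,6\}$
fails.

\medskip
\emph{Case $k\geq2$, $\nu_2=1$.} There is one orbit $(1,\dots,1,g)$, and the others are copies of $(1)$.
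Its length is at least $8$ because $r\geq9$. By Step 2 it does not have one or three marks. If it has
two marks, or if it has four and $k=2$, then $\rho\leq2$. So $k=3$ and it has four, five or six marks.
The total length is $5+g$, so $g\geq5$. In all three cases $\nu=(3,1,3,2,3,\dots)$, and $\{0,1,4,5\}$
fails.

\medskip
\emph{Case $k=3$, $\nu_2\geq2$.} The sets $\{0,1,2\}$ and $\{0,1,2,3\}$ give $\nu_2=2$ and $\nu_3\leq2$.
The two long gaps have sum at least $6$. By \eqref{nu34} they are $2$ and some $g\geq4$, and $s_1=0$.
Then $\nu_3=2$, $\theta=2$ and $\nu_4=4-s_2$. The set $\{0,\dots,4\}$ gives $\nu_4\leq2$, so $s_2=2$.

The configuration therefore consists of two copies of $(1)$ together with either $(1,2,1,g)$ or the pair
$(1,2),(1,g)$. In both cases $r\geq9$ forces $g\geq5$. Then $\nu=(3,2,2,2,3,\dots)$, and
$\{0,\dots,5\}$ fails.

\medskip
\emph{Case $k=2$, $\nu_2=2$.} We distinguish the sizes of the two clusters.
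\begin{itemize}
\item Sizes $2,2$. The configuration is $(1,g,1,g')$ or $(1,g),(1,g')$, and $\rho\leq2$.
\item Sizes $1,3$. By $(*)$ it is $(1,1,g,g')$, with $g\leq g'$ and $g+g'\geq8$. If $g\geq4$, then
$\nu_4=4$. If $g=3$, we can take $S=\{1,2,3,5\}$, and $\nu_5=4$. If $g=2$, we can take $S=\{1,2,4\}$; then
$\nu=(2,2,2,3,3,3,\dots)$ and $\{0,1,5,6\}$ fails.
\item Sizes $1,2$. By $(*)$ it is $(g),(1,g'),(1)$, with $g+g'\geq8$. As $\rho>2$, we have $g\geq4$. If
$g\geq5$ and $g'\neq4$, then $\nu_5=4$. If $g\geq5$ and $g'=4$, or if $g=4$ and $g'\geq5$, then
$\nu=(2,2,3,3,3,\dots)$ and $\{0,1,4,5\}$ fails. If $g=g'=4$, then $\nu=(2,2,3,3,2,2,2,\dots)$ and
$\{0,3,4,7\}$ fails.
\item Sizes $1,1$. There are two copies of $(1)$. By \eqref{nu34} one long gap is $2$, so the other is
$g\geq6$. For $(2),(g)$ we get $\nu_5=4$. For $(2,g)$, the condition $r\geq9$ forces $g\geq7$; then
$\nu=(2,2,3,2,3,2,3,\dots)$ and $\{0,2,5,7\}$ fails.
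\end{itemize}

\emph{Case $k=2$, $\nu_2=3$.} The three long gaps have sum at least $9$, so $\gamma_2\leq2$. The set
$\{0,2,4\}$ gives $\nu_4\leq2$. The set $\{0,\dots,4\}$ shows that $\nu_3=3$ implies $\nu_4\leq1$.

If the clusters have sizes $1,1,1$, then \eqref{nu34} forces $\gamma_2=2$, $\nu_3=3$ and $\nu_4=2$, which
is excluded. So the sizes are $1,1,2$, and $\gamma_2\geq1$. If $\gamma_2=1$, then $\nu_3=3$ and
$\gamma_3\leq1$, so that $\nu_4=3-\gamma_3+\theta\geq2$. This is excluded too.

Hence the gaps are $1,2,2,g$ with $g\geq5$, and $\nu_4=1+\theta$ gives $\theta\leq1$. Three possibilities
are left.
\begin{itemize}
\item One orbit is $(1,g)$. The others have total length $4$, and $\rho\leq2$.
\item The configuration is $(1,2,g),(2)$. This contradicts $(*)$.
\item The configuration is $(1,2,2,g)$. With $S=\{0,3,4\}$ we find $\nu=(2,3,2,2,3,\nu_6,\dots)$ with
$\nu_6\geq2$, and $\{0,\dots,6\}$ fails.
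\end{itemize}
Every case is contradictory, and the lemma is proved.\hfill$\square$

\end{document}
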